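\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Pb}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Cram\'er's condition on the weights]{\bf Asymptotic expansions for distributions of symmetric statistics under Cram\'er's condition on the weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Edgeworth expansions of every order for the distribution functions of smooth non-degenerate statistics of a weighted sample. The observations take values in an arbitrary space and may be discrete, since Cram\'er's condition is imposed on the weights only. The condition holds for explicit weights and for all but an exponentially small part of the unit sphere. In particular, the rate $O(1/n)$ of Klartag and Sodin extends to nonlinear statistics. Applications to Banach spaces, von Mises statistics and $U$-statistics are given.
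\end{abstract}

\maketitle

\section{Introduction}

Expansions for the expectation of a smooth function of a statistic usually require only moments. Expansions for its distribution function are more delicate, because lattice effects destroy them. For sums, and for functions of finitely many sums, such effects are excluded by Cram\'er's condition on the law of the observations, see \cite{Petrov} and \cite{BG}.

For other nonlinear statistics the known conditions depend on the model. Smooth functionals in Banach spaces converge at the rate $n^{-1/2}$ when their gradient is non-degenerate \cite{G86}, while an accuracy close to $n^{-r/2}$ is obtained in \cite{G89} from non-degeneracy of the $r$-th derivative. For quadratic forms the best general bound is $O(1/n)$, see \cite{GZ}. For asymptotically linear statistics even Cram\'er's condition on the linear part does not guarantee a remainder $o(1/n)$, see \cite{BGZ} and \cite{BlG}.

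G\"otze, Naumov and Ulyanov \cite{GNU}, extending \cite{G85}, derived expansions from a scheme which does not refer to any model. A smooth symmetric function of many weights $\ve_j$ is expanded in the power sums of the weights, with a remainder of order $\sum|\ve_j|^s$. Their hypotheses are bounds on derivatives. These hold for expectations of smooth functions, but in general not for distribution functions.

For linear statistics it is known that unequal weights can remove the lattice effects. This was used for rank statistics in \cite{ABZ}. Klartag and Sodin \cite{KS} proved that $\sum\ve_jX_j$ is within $O(1/n)$ of the normal law for every standardized distribution with four moments, provided that the weights satisfy certain conditions, which most unit vectors do. Bobkov \cite{Bobkov} reached the order $n^{-3/2}$ with an Edgeworth correction. For sums in $\R^k$ and for tests based on them see \cite{AU}, \cite{Ay} and \cite{PU}. These results rest on the product form of the characteristic function of a sum.

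The purpose of this paper is to show that one condition on the weights makes the expansion of \cite{GNU} valid for distribution functions, to any order and simultaneously for all laws and all smooth non-degenerate statistics.

Let $X,X_1,X_2,\dots$ be independent random elements of a measurable space with common law $\mu$. We consider real statistics $T_n(\ve)=T_n(\ve_1,\dots,\ve_n;X_1,\dots,X_n)$, $n\ge1$, which are measurable in the observations, infinitely differentiable in the weights, and satisfy
\begin{align}
&T_{n+1}(\ve,0;x_1,\dots,x_{n+1})=T_n(\ve;x_1,\dots,x_n);\label{c1}\\
&\int\frac{\partial T_n}{\partial\ve_j}\Big|_{\ve_j=0}\,\mu(dx_j)=0,\qquad j=1,\dots,n;\label{c2}\\
&T_n\text{ is invariant under permutations of the pairs }(\ve_j,x_j).\label{c3}
\end{align}
These are the conditions of \cite{GNU}, imposed on the statistic instead of its expectations. The basic example is a smooth functional of $\sum\ve_j(\delta_{X_j}-\mu)$. In view of \eqref{c1} we drop the index $n$.

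Let $H\ge3$ and $0<\theta<1$. We say that real numbers $w_1,\dots,w_m$ satisfy the condition $\cC(K,H,\theta)$ if
\begin{equation}\label{cramer}
\Big|\frac1m\sum_{j=1}^m e^{\ii(q_1w_j+q_2w_j^2+\dots+q_Kw_j^K)}\Big|\le1-\theta
\quad\text{whenever}\quad 1\le\sum_{\nu=1}^K|q_\nu|\le H .
\end{equation}
This is Cram\'er's condition, on a finite range, for the empirical distribution of $(w,w^2,\dots,w^K)$. Our main result, Theorem~\ref{main}, states that if the numbers $\sqrt n\,\ve_j$ satisfy it, then the distribution function of $T(\ve)$ has an expansion with uniform error $O(\sum|\ve_j|^s)$. As for sums, $s$ moments suffice. An admissible choice for every $s$ is
\begin{equation}\label{cos}
\ve_j=\sqrt{2/n}\,\cos\big(\pi(j-\tfrac12)/n\big),\qquad j=1,\dots,n .
\end{equation}

\begin{remark}[Method]
Since the observations are exchangeable, one may freeze them and permute the weights at random. The problem then becomes a bound for the characteristic function of a polynomial in a random permutation. This bound, Theorem~\ref{perm}, is the main new ingredient. Its proof uses Weyl's differencing, brought into this subject in \cite{G79}, and a real analogue of the device of Bogdanov and Viola \cite{BV}, which expresses a biased polynomial through its derivatives. The two are joined by a construction that supplies the missing diagonal of a multilinear form.
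\end{remark}

\subsection{Notations}
As in \cite{GNU}, $\ve^d=\sum_j\ve_j^d$ and $|\ve|^d=\sum_j|\ve_j|^d$, while $|\ve|_2$ is the Euclidean norm. We put $\eta_k=(k^{-1/2},\dots,k^{-1/2})\in\R^k$. The symbols $\partial_j$ and $D^\alpha$ denote derivatives in the weights, $\E_j$ is integration over $X_j$, and $\E[\xi;\Omega]=\E\xi\mathbb I_\Omega$. The \emph{order} of a polynomial $Q$ is the largest number of distinct variables in one of its monomials, and $\|Q\|$ is the sum of the moduli of its non-constant coefficients. Positive constants $c,C$ may change from line to line. They depend only on the fixed parameters of the statement at hand.

\section{Results}

Fix an integer $s\ge3$ and a measurable function $\rho\ge1$, which plays the role of the norm of an observation. Put $\rho_j=\rho(X_j)$, $\rho^\alpha=\prod_j\rho_j^{\alpha_j}$ and $\rho_J=\prod_{j\in J}\rho_j$. For a vector of weights $\zeta$ of any length let
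$$
\Omega(\zeta)=\{\max_j|\zeta_j|\rho_j<1\},\quad
\ell_\zeta(x)=\frac{\partial}{\partial\lambda}T(\lambda,\zeta;x,X_1,X_2,\dots)\Big|_{\lambda=0},\quad
\sigma^2(\zeta)=\int\ell_\zeta^2\,d\mu .
$$
We assume that for every integer $p\ge1$ there is a constant $B_p$ such that
\begin{equation}\label{B}
\E\Big[\rho_J^s\Big(1+\frac{|D^\alpha T(\zeta)|}{\rho^\alpha}\Big)^p;\,\Omega(\zeta)\Big]\le B_p
\quad\text{for }|\zeta|_2<2,\ 0\le|\alpha|\le p,\ |J|\le p,
\end{equation}
and
\begin{equation}\label{N}
\limsup_{k\to\infty}\Pb(\sigma^2(\eta_k)\le u)\le B_pu^p\quad\text{for }u>0 .
\end{equation}
In the examples of Section~3, \eqref{B} follows from $\E\rho^s(X)<\infty$. Condition \eqref{N} concerns only the limit. It is a variance condition of the type introduced in \cite{G86}.

For $r\ge0$ and $2\le p_1,\dots,p_r\le s$ define
\begin{equation}\label{limit}
D_{p_1}\cdots D_{p_r}h_\infty(t)=\lim_{k\to\infty}\E\Big[\frac{\partial^{p_1}}{\partial\lambda_1^{p_1}}\cdots\frac{\partial^{p_r}}{\partial\lambda_r^{p_r}}e^{\ii tT(\lambda_1,\dots,\lambda_r,\eta_k)}\Big|_{\lambda=0};\,\Omega(0,\eta_k)\Big].
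\end{equation}
In general, $D_p$ denotes the operation of adding a new weight and differentiating $p$ times in it at zero. The cumulant operators and the Edgeworth polynomials are those of \cite{GNU}:
\begin{equation}\label{formal}
\sum_{p\ge2}\frac{z^p}{p!}\kappa_p=\log\Big(1+\sum_{p\ge2}\frac{z^p}{p!}D_p\Big),\qquad
\sum_{l\ge0}z^lP_l(\tau_*\kappa_*)=\exp\Big(\sum_{p\ge3}\frac{z^{p-2}}{p!}\tau_p\kappa_p\Big).
\end{equation}
We write $\ve^*$ for the sequence $\tau_p=\ve^p$.

\begin{theorem}\label{main}
For every $s\ge3$ there is an integer $K=K(s)$ with the following property. Let $T$ satisfy \eqref{c1}--\eqref{c3}, \eqref{B} and \eqref{N}, and let $\ve\in\R^n$, $|\ve|_2=1$. Then the limits \eqref{limit} exist and are Schwartz functions of $t$. Let $\Psi_{s,\ve}$ be the function vanishing at $-\infty$ with Fourier--Stieltjes transform
$$
\widehat\Psi_{s,\ve}(t)=\sum_{l=0}^{s-3}P_l(\ve^*\kappa_*)h_\infty(t).
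$$
If the numbers $\sqrt n\,\ve_1,\dots,\sqrt n\,\ve_n$ satisfy $\cC(K,n^s,\theta)$, then
$$
\sup_{x\in\R}\big|\Pb(T(\ve)\le x)-\Psi_{s,\ve}(x)\big|\le C\,|\ve|^s .
$$
The constant $C$, which also bounds $|\Psi'_{s,\ve}|$, depends only on $s$, $\theta$ and $(B_p)$.
\end{theorem}

For instance, let $F_\infty$ be the limit distribution function and let $F_{p_1\dots p_r}$ have the transform \eqref{limit}. For $s=5$ the theorem reads
$$
\Pb(T(\ve)\le x)=\Big[F_\infty+\frac{\ve^3}{6}F_3+\frac{\ve^4}{24}(F_4-3F_{22})+\frac{(\ve^3)^2}{72}F_{33}\Big](x)+O(|\ve|^5).
$$
Some condition on the weights is needed, as Bernoulli sums with equal weights show. The role of \eqref{cramer} is explained by the next theorem, in which no observations appear.

\begin{theorem}\label{perm}
For all integers $d,L\ge1$ there are $K\ge L$, $A\ge1$ and $0<\gamma\le1/5$ with the following property. Let $M\ge1$, let $w_1,\dots,w_m\in[-M,M]$ satisfy $\cC(K,H,\theta)$ with $H\le\exp(m^\gamma)$, and let $y=(y_1,\dots,y_m)$ be a uniformly random ordering of these numbers. Let $Q$ be a real polynomial of order at most $d$ and of degree at most $L$ in each variable. Let $a_1,\dots,a_m\in[-H/4,H/4]$, and assume that
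\begin{equation}\label{sep}
|a_i-a_j|\ge m^{-\gamma}+m^A\|Q\|
\end{equation}
for a proportion at least $m^{-\gamma}$ of the pairs $i\ne j$. Then for $m\ge m_0(d,L,M,\theta)$ and all functions $g_j$ with $|g_j-1|\le1/m$ on $[-M,M]$,
\begin{equation}\label{permbound}
\Big|\E\, e^{\ii\sum_ja_jy_j+\ii Q(y)}\prod_{j=1}^mg_j(y_j)\Big|\le\exp(-m^\gamma).
\end{equation}
\end{theorem}

Note that $Q$ is small only relative to the linear part. Its values may be far larger than $2\pi$, and nothing is assumed about its rank. The factors $g_j$ are included for the sake of the induction. We first treat additive phases.

\begin{lemma}\label{additive}
Let $w_1,\dots,w_m\in[-M,M]$ satisfy $\cC(K,H,\theta)$.

{\rm(a)} After removing at most $\theta m/4$ of the numbers, the rest satisfy $\cC(K,H,\theta/2)$. A uniformly random choice of $k$ of the numbers satisfies $\cC(K,H,\theta/2)$ except with probability $CH^Ke^{-ck}$.

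{\rm(b)} Let $y$ and $g_j$ be as in Theorem~\ref{perm}, and let $q_1,\dots,q_m$ be real polynomials of degree at most $K$ with $\|q_i-q_j\|\le H$. Then
$$
\Big|\E\prod_jg_j(y_j)e^{\ii q_j(y_j)}\Big|\le Ce^{-cm\cE},\qquad
\cE=\frac1{m(m-1)}\sum_{i\ne j}\min(1,\|q_i-q_j\|^2).
$$
\end{lemma}

\begin{proof}
The first claim holds since $(1-3\theta/4)/(1-\theta/4)\le1-\theta/2$. The second follows from Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, applied to a net of $CH^K$ polynomials.

For (b) we may take $m$ large. By averaging, there are $r=\lfloor\theta m/8\rfloor$ disjoint pairs $(i,j)$ over which $\min(1,\|q_i-q_j\|^2)$ sums to at least $r\cE$. Averaging over the transpositions within these pairs bounds the left side by
$$
C\,\E\prod_{(i,j)}\Big(\Big|\cos\frac{q(y_i)-q(y_j)}2\Big|+\frac3m\Big),\qquad q=q_i-q_j .
$$
Expose the pairs one at a time. By (a) the unused numbers always satisfy $\cC(K,H,\theta/2)$. Hence the conditional mean of $\sin^2\frac12(q(y_i)-q(y_j))$ is at least $\theta/4$ if $\|q\|\ge1$. If $0<\|q\|<1$, we apply this to $Nq$ with $N=\lceil1/\|q\|\rceil$ and use $|\sin Nx|\le N|\sin x|$ to get the lower bound $\theta\|q\|^2/16$. It remains to use $|\cos x|\le1-\frac12\sin^2x$.
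\end{proof}

\begin{proof}[Proof of Theorem~\ref{perm}]
Condition \eqref{sep} implies $m^A\|Q\|\le H/2$. For $d=1$ the theorem follows from Lemma~\ref{additive}(b) with $K=L$, $A=1$, $\gamma=1/5$, since then $\cE\ge m^{-3/5}$.

Let $d\ge2$ and let $K',A',\gamma'$ correspond to the pair $(d-1,dL)$. Put
$$
K=K',\quad A=A'+4d,\quad \gamma_0=\tfrac18(d+1)^{-d},\quad \gamma=\gamma_0\gamma'/4,\quad
k=\lfloor m^{\gamma_0}\rfloor,\quad k_r=k^{(d+1)^r}.
$$
Thus $k=k_0<\dots<k_d\le m^{1/8}$ and $k^{\gamma'}\sim m^{4\gamma}$. Suppose that $m$ is large and that the left side $\beta$ of \eqref{permbound} exceeds $\exp(-m^\gamma)$.

The argument has four steps. We first show that the leading multilinear form of $Q$ has a large characteristic function when its arguments are supported on disjoint blocks. Then we copy a small set $I$ of variables into each block. The third step shows that the characteristic function stays large for continuous arguments supported on the copies. This allows us, finally, to lower the order of $Q$ on $I$.

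Let $\phi(u)=(u,\dots,u^L)$, and let $(e_i)$, $(e'_\nu)$ be the standard bases of $\R^m$, $\R^L$. Define a symmetric $d$-linear form $\cB$ on $\R^m\otimes\R^L$ as follows. If $i_1,\dots,i_d$ are distinct, $\cB(e_{i_1}\otimes e'_{\nu_1},\dots,e_{i_d}\otimes e'_{\nu_d})$ is the coefficient of $y_{i_1}^{\nu_1}\cdots y_{i_d}^{\nu_d}$ in $Q$. Otherwise it is zero. Then $|\cB|$ is at most $\|Q\|$ times the product of the $l_1$-norms of the arguments.

Choose uniformly at random disjoint sets $I,R_1,\dots,R_d\subset\{1,\dots,m\}$ with $|I|=k$ and $|R_r|=\lfloor m/(d+1)\rfloor$. Then choose, independently and uniformly, subsets $J_r\subset R_r$ of size $k_r$, and elements $j_r\in J_r$.

\smallskip
\noindent{\it First step}. Given the sets $R_r$, condition on the $y_l$ outside their union and on which numbers occupy each $R_r$. By Lemma~\ref{additive}(a) we can fix this conditioning, depending only on $R_1,\dots,R_d$, so that all $d$ collections satisfy $\cC(K,H,\theta/2)$ and the conditional expectation in \eqref{permbound} has modulus at least $\beta/2$.

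The vectors $Y_r=\sum_{l\in R_r}e_l\otimes\phi(y_l)$ are now independent. The monomials of $Q$ which meet every $R_r$ add up to $\cB(Y_1,\dots,Y_d)$. The rest of the integrand is a product of $d$ functions, the $r$-th of which does not depend on $Y_r$, and the product of their suprema is at most $e$. Let $\widetilde Y_r$ be the difference of two independent copies of $Y_r$. Applying the Cauchy--Schwarz inequality $d$ times, we get
\begin{equation}\label{weyl}
\beta_0:=\E\, e^{\ii\cB(\widetilde Y_1,\dots,\widetilde Y_d)}\ge\Big(\frac{\beta}{2e}\Big)^{2^d}\ge\exp(-Cm^\gamma).
\end{equation}

\smallskip
\noindent{\it Second step}. For $i\in I$ and $1\le r\le d$ let $S=(I\setminus\{i\})\cup J_1\cup\dots\cup J_{r-1}$. We look for a vector
$$
f_i^r=\sum_{l\in J_r}u_{il}e_l,\qquad \sum_lu_{il}=1,\quad|u_{il}|\le1,
$$
such that
\begin{equation}\label{copy}
\cB\big((f_i^r-e_i)\otimes v,\,\cdot\,,\dots,\,\cdot\,\big)=0\quad\text{on }(\R^S\otimes\R^L)^{d-1},\text{ for all }v\in\R^L .
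\end{equation}
Attach to each $l\in J_r\cup\{i\}$ the vector consisting of the number $1$ and of all values of $\cB(e_l\otimes e'_\nu,\cdot,\dots,\cdot)$, $\nu\le L$, at basis vectors of $\R^S\otimes\R^L$. These vectors lie in a space of dimension at most $Ck_{r-1}^{d-1}$. Select among them a basis of their span with maximal volume. By Cramer's rule, each of the others is a combination of the basis with coefficients in $[-1,1]$. So $f_i^r$ exists unless $i$ is selected.

Given $S$ and the set $J_r\cup\{i\}$, a random element $i$ of $I$ is uniformly distributed in the latter set. It is therefore selected with probability at most $Ck_{r-1}^{d-1}/k_r\le Ck^{-2}$. Thus all $f_i^r$ exist with probability at least $1-C/k$. We choose $f_i^r$ as a function of $I,J_1,\dots,J_r$, and put $f_i^r=e_{j_r}$ when no solution exists.

If all of them exist, we apply \eqref{copy} for $r=d,d-1,\dots,1$ and obtain, for distinct $i_1,\dots,i_d\in I$,
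\begin{equation}\label{offdiag}
\cB(f^1_{i_1}\otimes v_1,\dots,f^d_{i_d}\otimes v_d)=\cB(e_{i_1}\otimes v_1,\dots,e_{i_d}\otimes v_d).
\end{equation}

\smallskip
\noindent{\it Third step}. For $z=(z_i)\in(\R^L)^I$ put $\Pi_rz=\sum_{i\in I}(f_i^r-e_{j_r})\otimes z_i$. Let $\xi_1,\dots,\xi_d\in(\R^L)^I$ have independent entries with the density $(2k^2)^{-1}e^{-|u|/k^2}$, whose characteristic function is $(1+k^4x^2)^{-1}$. All entries are at most $m^2$ in modulus, except with probability $e^{-m}$. For fixed index sets define
$$
\beta_r=\E\exp\big(\ii\cB(\Pi_1\xi_1,\dots,\Pi_r\xi_r,\widetilde Y_{r+1},\dots,\widetilde Y_d)\big).
$$
Let $\E'$ denote averaging over $(J_r,j_r)$. We claim that $0<\beta_r\le1$ and
\begin{equation}\label{transfer}
\beta_{r-1}\le C\exp(\E'\log\beta_r)+e^{-m}.
\end{equation}

Condition on the collection $\omega$ of all arguments of $\cB$ except the $r$-th. Its law does not depend on $(J_r,j_r)$. For $l\in R_r$ let $q_l(u)$ be the value of $\cB$ with $r$-th argument $e_l\otimes\phi(u)$. Outside the exceptional event the other arguments have $l_1$-norms at most $m^3$, so that $\|q_l\|\le m^{3d}\|Q\|\le H/2$. By Lemma~\ref{additive}(b), the conditional expectation corresponding to $\beta_{r-1}$ is then at most $Ce^{-cm\cE}$, where $\cE$ is formed from $(q_l)_{l\in R_r}$. The conditional expectation corresponding to $\beta_r$ equals
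$$
\psi=\prod_{i\in I}\prod_{\nu\le L}(1+k^4x_{i\nu}^2)^{-1}>0,
$$
where $x_{i\nu}$ are the coefficients of $\sum_{l\in J_r}u_{il}(q_l-q_{j_r})$. Since $\log(1+x)$ is subadditive,
$$
\log\frac1\psi\le Lk^5k_r\sum_{l\in J_r}\log(1+\|q_l-q_{j_r}\|^2)
\le3Lk^5k_r\log H\sum_{l\in J_r}\min(1,\|q_l-q_{j_r}\|^2).
$$
Hence $\E'\log(1/\psi)\le3Lk^5k_r^2m^\gamma\cE\le cm\cE$ for large $m$, and
$$
\beta_{r-1}\le C\E_\omega\exp(\E'\log\psi)+e^{-m}.
$$
By Jensen's inequality, $\E_\omega\exp\E'\log(\psi/\beta_r)\le\E'\E_\omega(\psi/\beta_r)=1$. This proves \eqref{transfer}.

If $\beta_{r-1}\ge\exp(-Cm^\gamma)$, then \eqref{transfer} and Markov's inequality for $\log(1/\beta_r)$ give the same bound for $\beta_r$, with a larger constant, with conditional probability at least $1-1/(2d)$. Starting from \eqref{weyl}, we get $\beta_d\ge\exp(-Cm^\gamma)$ with probability at least $1/2$.

The proportion of pairs in $I$ which satisfy \eqref{sep} has mean at least $m^{-\gamma}$ and variance $O(1/k)$. So it exceeds $m^{-\gamma}/2$ with probability $1-o(1)$. We fix index sets for which this property, the bound on $\beta_d$ and \eqref{offdiag} all hold. From now on the conditioning of the first step is dropped, as $\beta_d$ does not involve it.

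\smallskip
\noindent{\it Fourth step}. Condition on $y_l$, $l\notin I$. Except with probability $CH^Ke^{-ck}$, the remaining $k$ numbers satisfy $\cC(K,H,\theta/2)$. Put
$$
\widehat\cB(z^1,\dots,z^d)=\cB(\Pi_1z^1,\dots,\Pi_dz^d),\quad \Phi=(\phi(y_i))_{i\in I},\quad z=(\Phi/d!,\Phi,\dots,\Phi).
$$
We have $\Pi_r\Phi=\sum_if_i^r\otimes\phi(y_i)-e_{j_r}\otimes\sum_i\phi(y_i)$, and the last sum does not depend on the ordering. By \eqref{offdiag}, for all orderings,
$$
Q(y)=\widehat\cB(z)+Q'(y_I),
$$
where $Q'$ has order at most $d-1$ and degree at most $dL$ in each variable, and $\|Q'\|\le Cm^d\|Q\|$.

Let $\varpi$ be the density of $\xi=(\xi_1,\dots,\xi_d)$. Since $\beta_d=\E e^{-\ii\widehat\cB(\xi)}$, a translation in the integral gives
\begin{equation}\label{bv}
e^{\ii\widehat\cB(z)}=\beta_d^{-1}\,\E_\xi\Big[e^{\ii\widehat\cB(z)-\ii\widehat\cB(z+\xi)}\,\frac{\varpi(z+\xi)}{\varpi(\xi)}\Big].
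\end{equation}
The ratio of the densities has the form $\prod_{i\in I}\tilde g_i(y_i)$ with $|\log\tilde g_i|\le Ck^{-2}$, so that $|g_i\tilde g_i-1|\le1/k$. The polynomial $Q''=Q'+\widehat\cB(z)-\widehat\cB(z+\xi)$ in $y_I$ has order at most $d-1$ and degree at most $dL$ in each variable. If the entries of $\xi$ are at most $m^2$ in modulus, then $\|Q''\|\le m^{4d}\|Q\|$, and \eqref{sep} implies $|a_i-a_j|\ge k^{-\gamma'}+k^{A'}\|Q''\|$.

Since $m^{-\gamma}/2\ge k^{-\gamma'}$ and $H\le\exp(k^{\gamma'})$, the induction hypothesis applies on $I$ for each such $\xi$. Inserting \eqref{bv}, we arrive at
$$
\beta\le C\beta_d^{-1}\big(\exp(-k^{\gamma'})+e^{-m}\big)+CH^Ke^{-ck}<\exp(-m^\gamma).
$$
This contradiction completes the induction.
\end{proof}

The proof of Theorem~\ref{main} needs four more lemmas. Call a sequence $h$ of non-random functions of the weights a \emph{scheme} if it is symmetric, is unchanged by adding a zero weight, satisfies $\partial_jh=0$ at $\zeta_j=0$, and has continuous derivatives $D^\alpha h$ for $\max_j\alpha_j\le s$. The first lemma is a form of Theorem~2.2 in \cite{GNU} which records where the derivatives are evaluated. We prove it by a cumulant identity of the kind used in \cite{Barbour}.

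\begin{lemma}\label{interp}
Let $h$ be a scheme, let $\ve,\eta$ be unit vectors and let $3\le r\le s$. Then
$$
\Big|h(\ve)-\sum_{l=0}^{r-3}P_l((\ve^*-\eta^*)\kappa_*)h(\eta)\Big|\le C(|\ve|^r+|\eta|^r)\sup|D^\alpha h(\zeta)| .
$$
Here $\zeta$ is obtained from $\zeta(\tau)=(\sqrt\tau\,\ve,\sqrt{1-\tau}\,\eta)$, $0\le\tau\le1$, by multiplying one coordinate $j$ by a number in $[0,1]$ and appending zeros. The multi-index $\alpha$ is supported on $j$ and the appended coordinates, $\max_i\alpha_i\le r$ and $|\alpha|\le3(r-2)$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the supremum and $\Lambda_p=|\ve|^p+|\eta|^p$. By H\"older's inequality, $\Lambda_p\le2\Lambda_r^{(p-2)/(r-2)}$ for $2\le p\le r$. The series $a(z)=1+\sum_{p\ge2} z^pD_p/p!$ satisfies $za'(z)=a(z)\sum_{p\ge2} z^p\kappa_p/(p-1)!$. Hence, for a scheme $u$, Taylor's formula at $\zeta_j=0$ gives
$$
\zeta_j\partial_ju(\zeta)=\sum_{p=2}^{q-1}\frac{\zeta_j^p}{(p-1)!}\kappa_pu(\zeta)+O(|\zeta_j|^q),\qquad 3\le q\le s,
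$$
where the remainder involves derivatives of $u$ of total order $q$. Summing over $j$ along the path $\zeta(\tau)$, on which $\zeta^2=1$, we get
$$
\frac d{d\tau}u(\zeta(\tau))=\sum_{p=3}^{q-1}\frac1{p!}\frac{d\zeta^p}{d\tau}\kappa_pu(\zeta(\tau))+O(\Lambda_q).
$$
Let $P_l=P_l((\ve^*-\zeta(\tau)^*)\kappa_*)$. Its coefficients are $O(\Lambda_r^{l/(r-2)})$, and \eqref{formal} yields
$$
\frac{dP_l}{d\tau}=-\sum_{p=3}^{l+2}\frac1{p!}\frac{d\zeta^p}{d\tau}\kappa_pP_{l+2-p}.
$$
Differentiate $\sum_{l\le r-3}P_lh(\zeta(\tau))$, taking $q=r-l$ in the $l$-th term. All main terms cancel, and the rest is $O(\Lambda_r\mathcal S)$. Integration over $[0,1]$ gives the claim.
\end{proof}

From now on $T$ satisfies the assumptions of Theorem~\ref{main}. We write $\xi\prec a$ on an event $\Omega$ if $\E[\rho_J^s|\xi/a|^p;\Omega]\le C_p$ for all $p$ and $|J|\le p$. Such relations may be added and multiplied. For statistics evaluated at $\zeta$ the event is $\Omega(\zeta)$, unless another one is named. Introduce
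$$
Z(\zeta)=\sum_j(\zeta_j\rho_j)^{2s}+(1-|\zeta|_2^2)^{2s},\qquad V=\sigma^2+Z,\qquad W=\chi(Z)\,\chi(Z/V),
$$
where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. On the support of $W$ the event $\Omega(\zeta)$ holds and $V\le2\sigma^2$.

By \eqref{B}, Fubini's theorem and Sobolev's inequality, almost surely each $\zeta$-derivative of $\ell_\zeta$ is dominated by a function in $L^2(\mu)$, locally uniformly in the region $\max|\zeta_j|\rho_j<1$, $|\zeta|_2<2$. So in this region $\sigma^2$ is smooth, and \eqref{c2} may be differentiated in the other weights. It follows that $\sigma^2$, $Z$ and $V$ satisfy \eqref{c1}--\eqref{c3} there. Moreover,
\begin{equation}\label{reg}
D^\alpha U\prec\rho^\alpha\quad\text{for }U\in\{T,\sigma^2,Z,V\},\qquad \int|\ell_\zeta|^3d\mu\prec1 .
\end{equation}
For $\sigma^2$ and for the last integral, use Leibniz's rule, Jensen's inequality and \eqref{B}, with the index of the integration variable added to $J$. For $Z$, note that $\sum_{j\notin J}\min(1,\zeta_j^2\rho_j^2)$ has a bounded exponential moment. By \eqref{reg} and uniform integrability, the functions $\E\chi(V/(4u))$, $0<u\le1/4$, and
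$$
h(\zeta;t)=\E\, W(\zeta)e^{\ii tT(\zeta)}
$$
are schemes and may be differentiated under the expectation. (For a fixed number of weights, $V$ is bounded away from zero.)

\begin{lemma}\label{small}
Uniformly in $|\zeta|_2\le1$ we have $V^{-1}\prec1$, and hence $D^\alpha W\prec\rho^\alpha$.
\end{lemma}

\begin{proof}
We have to show that $\E[\rho_J^s;V\le u]\le C_pu^p$ for small $u$. Put $b=u^{1/(2s)}$. If $V(\zeta)\le u$, then $|\zeta_j|\rho_j\le b$ for all $j$ and $1-|\zeta|_2^2\le b$. Let $\zeta^J$ be the unit vector obtained by setting the coordinates in $J$ to zero and adding one new coordinate $\lambda\ge0$. We may assume that the event $V(\zeta)\le u$ is not empty, so that $\lambda\le C\sqrt b$.

With probability at least $1/2$, independently of the rest, the new observation has $\rho\le2\E\rho(X)$. On the intersection of the two events, $\Omega$ holds along the segment from $\zeta$ to $\zeta^J$, and $V(\zeta^J)-V(\zeta)\prec\sqrt b$ by \eqref{reg}. As $V(\zeta^J)$ is independent of $\rho_J$, Markov's inequality gives
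\begin{equation}\label{untilt}
\E[\rho_J^s;V(\zeta)\le u]\le C\Pb\big(V(\zeta^J)\le u^{1/(8s)}\big)+C_pu^p .
\end{equation}

Let $\pi(u,\delta)$ be the supremum of $\Pb(V(\zeta)\le u)$ over unit vectors with $\max|\zeta_j|\le\delta$. Apply Lemma~\ref{interp} with $r=3$ to $\E\chi(V/(4u))$, comparing such a vector with $\eta_k$, $k\to\infty$. For any integer $N\ge2$, H\"older's inequality bounds the derivatives that occur by $Cu^{-3}\E[\rho_J^s;V\le2u]^{1-1/N}$ with $J=\{j\}\cup\supp\alpha$. At the points that occur, $\zeta^J$ again has coordinates at most $\delta$. So \eqref{N} and \eqref{untilt} give, for $\delta^{1/6}\le u\le1$ and all $p$,
$$
\pi(u,\delta)\le Cu^p+C\delta^{1/2}\pi(u^{1/(9s)},\delta)^{1-1/N}.
$$
Iterate this $N$ times with $p$ large. Since $\sum_{i<N}(1-1/N)^i\ge N/2$, we get $\pi(\delta^{1/6},\delta)\le C\delta^{N/4}$. For a unit vector, $\Pb(V\le u)$ is either zero or at most $\pi(b^{1/6},b)\le Cb^{N/4}$. Together with \eqref{untilt} this proves the lemma.
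\end{proof}

For a unit vector $\ve$ we have $Z\le\sum|\ve_j|^s\rho_j^s$ on $\Omega(\ve)$, and the complement of $\Omega(\ve)$ has probability at most $C|\ve|^s$. Therefore
\begin{equation}\label{loss}
\E(1-W(\ve))\le\Pb\big(4Z(1+V^{-1})\ge1\big)\le C|\ve|^s .
\end{equation}

\begin{lemma}\label{middle}
Let $0<\delta\le1/2$, $c_0>0$, $|t|\ge1$, $|\zeta|_2\le1$ and $\max_j\alpha_j\le s$. Assume that the coordinates $\zeta_j$ with $j\notin\supp\alpha$ and $|\zeta_j|\le|t|^{-1-\delta}$ have a sum of squares at least $c_0$. Then $|D^\alpha h(\zeta;t)|\le C|t|^{-N}$ for every $N$, where $C$ may depend on $N,\delta,c_0,|\alpha|$.
\end{lemma}

\begin{proof}
We may take $t$ large and positive. In this proof $\prec$ refers only to $J=\supp\alpha$. Put $v=t^{-1+\delta/2}\le t^{-3/4}$ and fix a large integer $k$. From the given coordinates form $2k$ disjoint blocks, each with a sum of squares in $[v^2,2v^2]$. Let $\Gamma_j=\mathbb I(|\zeta_j|\rho_j\le v)$, and call a block good if $\Gamma_j=1$ throughout it.

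A block fails to be good with probability at most $C\sum|\zeta_j|^3/v^3\le Ct^{-\delta}$. So the event that fewer than $k$ blocks are good contributes $O(t^{|\alpha|-k\delta/2})$. We split the complement according to the first $k$ good blocks $I_1,\dots,I_k$ and work on one such event, intersected with $\Omega(\zeta)$. Its indicator is $\prod_{j\in I_1\cup\dots\cup I_k}\Gamma_j$ times a function of the other observations.

For $z\in[0,1]^k$ let $\zeta[z]$ be $\zeta$ with the block $I_r$ multiplied by $z_r$. We claim that
\begin{equation}\label{block}
\partial_z^\beta\big((D^{\alpha'}U)(\zeta[z])\big)\prec\rho^{\alpha'}v^{|\beta|},\qquad\alpha'\le\alpha,\quad U\in\{T,\sigma^2,Z,W\}.
\end{equation}
By the chain rule and Lemma~\ref{small} we may assume $U\ne W$. Write $\partial_{z_r}=\sum_{j\in I_r}\zeta_j\partial_j$ and expand the $p$-th moment, $p$ even. In a given term let the index $j$ occur $\nu_j$ times, and let $F$ be the corresponding product of $p$ derivatives.

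If $\nu_j=1$ and $F^0$ is the value of $F$ with the $j$-th weight set to zero, then $\E_jF^0=0$ by \eqref{c1} and \eqref{c2}. So we may replace $F\Gamma_j$ by $(F-F^0)\Gamma_j-F^0(1-\Gamma_j)$. We do this for all such $j$ in turn, write each difference as an integral of $\partial_j$, and use $1-\Gamma_j\le|\zeta_j|\rho_j/v$. After the derivatives are normalized as in \eqref{reg}, every index that occurs carries a factor at most $\zeta_j^2\rho_j^2v^{\nu_j-2}$. By \eqref{reg}, with these indices added to $J$, the term is at most $C\prod_j\zeta_j^2v^{\nu_j-2}$. The sum of all terms is at most $Cv^{p|\beta|}$, which proves \eqref{block}.

Let $\ell=\ell_{\zeta[0]}$ and $S_r=\sum_{j\in I_r}\zeta_j\ell(X_j)=\partial_{z_r}T(\zeta[z])|_{z=0}$. Put
$$
G(z)=e^{-\ii t\sum z_rS_r}\,\big(D^\alpha(We^{\ii tT})\big)(\zeta[z]).
$$
By \eqref{block}, the first derivatives of the phase $t(T(\zeta[z])-\sum z_rS_r)$ are $\prec tv^2\le t^{-1/4}$, and those of order $q\ge2$ are $\prec tv^q\le t^{-q/4}$. Hence $\partial_{z_1}\cdots\partial_{z_k}G\prec\rho^\alpha t^{|\alpha|-k/4}$. Integrating over the cube, we see that up to such an error our integrand $e^{\ii t\sum S_r}G(1,\dots,1)$ is a signed sum of the terms $e^{\ii t\sum S_r}G(z)$ at the other vertices.

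At such a vertex $z_r=0$ for some $r$. The observations in $I_r$ then enter only through $\prod_{j\in I_r}\Gamma_je^{\ii t\zeta_j\ell(X_j)}$. Suppose that
\begin{equation}\label{goodlin}
\sigma^2(\zeta[0])\ge t^{-\delta/4},\qquad\int|\ell|^3d\mu\le t^{\delta/4}.
\end{equation}
We have $\int\ell\,d\mu=0$, $|t\zeta_j|\le t^{-\delta}$ and $\E(1-\Gamma_j)\le Ct^{2-\delta}\zeta_j^2$. So the mean of the $j$-th factor has modulus at most $1-\frac14t^{2-\delta/4}\zeta_j^2$, and the product of the means is at most $\exp(-\frac14t^{3\delta/4})$ in modulus.

If $G(z)\ne0$, then $V(\zeta[z])\le2\sigma^2(\zeta[z])$, while $\sigma^2(\zeta[z])-\sigma^2(\zeta[0])\prec v$. By Lemma~\ref{small} and \eqref{reg}, the failure of \eqref{goodlin} therefore contributes less than any power of $t$. As $k$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{high}
There are $K$ and $0<\delta\le1/4$, depending only on $s$, such that if $|\ve|_2=1$ and $\sqrt n\,\ve$ satisfies $\cC(K,n^s,\theta)$, then
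$$
|h(\ve;t)|\le Cn^{-s/2}\qquad\text{for }n^{1/2-\delta}\le|t|\le n^{s/2}.
$$
\end{lemma}

\begin{proof}
Take $K,A,\gamma$ from Theorem~\ref{perm} with $d=L=3s$. Put $m=\lfloor n^{1/(20A)}\rfloor$ and $\delta=\gamma/(200A)$, so that $m^\gamma\sim n^{10\delta}$. We may take $n$ large. Let
\begin{equation}\label{N0}
M=2/\sqrt\theta,\qquad \mathcal N=\{j:\sqrt n\,|\ve_j|\le M\}.
\end{equation}
At most $\theta n/4$ indices lie outside $\mathcal N$. By Lemma~\ref{additive}(a), $\mathcal N$ contains $4s$ disjoint blocks of size $m$, on each of which $\sqrt n\,\ve$ satisfies $\cC(K,n^s,\theta/4)$.

Call a block good if $\rho_j\le n^{1/10}$ throughout it. This fails with probability at most $Cn^{-1/4}$, so some block is good except with probability $Cn^{-s}$. Fix a block $I$ and let $\ve^0$ be $\ve$ with the coordinates in $I$ set to zero. We work on the event that $I$ is the first good block and $\Omega(\ve^0)$ holds. This event is invariant under permutations of $(X_j)_{j\in I}$.

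Let $\widetilde T(y)$ and $\widetilde W(y)$ be the Taylor polynomials of degree $3s$ of $T$ and $W$ at $\ve^0$, in the variables $y_j=\sqrt n\,\ve_j$, $j\in I$. Since $n^{-1/2}\sum_{j\in I}\rho_j\le n^{-1/3}$, both remainders are $\prec n^{-s}$. So we may replace $We^{\ii tT}$ by $\widetilde We^{\ii t\widetilde T}$ at the cost $Cn^{-s/2}$. By \eqref{c3}, the expectation does not change when $y$ is replaced by a random ordering of its coordinates. We now condition on all observations and average over this ordering.

With $\ell=\ell_{\ve^0}$ and $\sigma=\sigma(\ve^0)$ we have
$$
t\widetilde T(y)=\sum_{j\in I}a_jy_j+Q(y),\qquad a_j=tn^{-1/2}\ell(X_j),\qquad\|Q\|\prec|t|n^{-2/3}.
$$
The sum of the moduli of all coefficients of $\widetilde W$ is $\prec1$. Hence events of probability $O(n^{-2s})$ may be discarded. If $\widetilde W\not\equiv0$, then $2\sigma^2\ge V(\ve^0)$. By \eqref{reg} and Lemma~\ref{small} we may thus assume that
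$$
\sigma^2\ge n^{-\delta},\quad\int|\ell|^3d\mu\le n^\delta,\quad\max_j|a_j|\le n^s/4,\quad\|Q\|\le|t|n^{-3/5}.
$$

The difference of two independent copies of $\ell(X)$ has second moment $2\sigma^2$ and third absolute moment at most $8n^\delta$. By H\"older's inequality its modulus is at least $\sigma$ with probability at least $n^{-5\delta}/64$. The function $\ell$ is independent of $(X_j)_{j\in I}$, so Hoeffding's inequality for $U$-statistics \cite{Hoeffding} applies. Except with probability $\exp(-cmn^{-10\delta})$, a proportion at least $n^{-5\delta}/128\ge m^{-\gamma}$ of the pairs satisfies
$$
|a_i-a_j|\ge|t|n^{-1/2-\delta/2}\ge m^{-\gamma}+m^A\|Q\| .
$$

So Theorem~\ref{perm} applies with $H=n^s$. Write $y_j^\nu=b^{-1}((1+by_j^\nu)-1)$ with $b=m^{-1}M^{-3s}$. This represents each monomial of $\widetilde W$ as a combination of admissible products $\prod g_j(y_j)$, with coefficients of total modulus at most $Cm^{3s}$. The remaining expectation is therefore $O(m^{3s}\exp(-m^\gamma))$.
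\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $K$ and $\delta$ from Lemma~\ref{high}.

\smallskip
\noindent{\it First step}. By Lemma~\ref{interp} with $r=3$, each sequence $D_{p_1}\cdots D_{p_q}h(\eta_k;t)$ is Cauchy in $k$. By \eqref{loss}, $W=1$ in a neighbourhood of $(0,\eta_k)$ with probability tending to one. By uniform integrability the limits \eqref{limit} exist and coincide with those just found.

Lemma~\ref{middle} shows that these limits decrease faster than any power of $|t|$. By \eqref{reg} their derivatives in $t$ of all orders grow at most polynomially. By interpolation between derivatives they are Schwartz functions, with seminorms bounded in terms of $(B_p)$. Thus $\Psi=\Psi_{s,\ve}$ is well defined, $|\Psi|+|\Psi'|\le C$ and $\widehat\Psi(0)=1$. Since $|\ve|^s\ge n^{1-s/2}$, we may take $n$ large.

\smallskip
\noindent{\it Second step}. Let $1\le|t|\le n^{1/2-\delta}$. The coordinates in the set $\mathcal N$ of \eqref{N0} are at most $|t|^{-1-\delta}$ in modulus. The numbers $\sqrt n\,\ve_j$, $j\in\mathcal N$, satisfy $\cC(K,n^s,\theta/2)$, and $\cos w\ge1-w^2/2$. This gives $\sum_{j\in\mathcal N}\ve_j^2\ge3\theta/4$.

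Apply Lemma~\ref{interp} with $r=s$ and $\eta=\eta_k$. For large $k$, Lemma~\ref{middle} applies with $c_0=\theta/2$ at all points that occur. Letting $k\to\infty$, we get
$$
|h(\ve;t)-\widehat\Psi(t)|\le C|\ve|^s/|t| .
$$
For $|t|\le1$ the derivatives of $h(\cdot\,;t)-h(\cdot\,;0)$ are $O(|t|)$, and Lemma~\ref{interp} gives
$$
|h(\ve;t)-h(\ve;0)-\widehat\Psi(t)+1|\le C|t|\,|\ve|^s .
$$

\smallskip
\noindent{\it Third step}. The function $f(t)=h(\ve;t)+(1-h(\ve;0))e^{-t^2/2}$ is the characteristic function of a distribution function $F$. By \eqref{loss}, $F$ differs from the distribution function of $T(\ve)$ by at most $C|\ve|^s$. Esseen's smoothing inequality \cite[Ch.~5]{Petrov}, the previous steps and Lemma~\ref{high} yield
$$
\sup_x|F(x)-\Psi(x)|\le C\int_{|t|\le n^{s/2}}\frac{|f(t)-\widehat\Psi(t)|}{|t|}\,dt+Cn^{-s/2}
\le C|\ve|^s+Cn^{-s/2}\log n .
$$
The right side is at most $C|\ve|^s$, and the theorem is proved.
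\end{proof}

\section{Application of Theorem~\ref{main}}

The assumptions on the weights and on the statistic can be checked separately. We begin with the weights.

\subsection{Typical and Explicit Weights}

\begin{statement}\label{weights}
Fix $K$ and $s$. There is $\theta>0$ such that $\sqrt n\,\ve$ satisfies $\cC(K,n^s,\theta)$ in each of the following cases.

{\rm(a)} The vector $\ve\in S^{n-1}$ lies outside a set of uniform measure at most $Ce^{-cn}$.

{\rm(b)} The vector $\ve\in S^{n-1}$ is proportional to $(w(x_j))_{j\le n}$, where $x_j=(j-\frac12)/n$ and $n$ is large. Here $w\in C^\infty[0,1]$ is a fixed function such that $q\circ w$ is not a polynomial for any non-constant polynomial $q$, and $\theta$ depends on $w$.
\end{statement}

\begin{proof}
In (a), $\sqrt n\,\ve$ is a multiple of a standard Gaussian vector $(G_j)$, with a factor in $[1/2,2]$ except with probability $Ce^{-cn}$. In (b) the normalizing factor has a positive limit. So it suffices to prove \eqref{cramer} for $(G_j)$ and $(w(x_j))$ in a range $c\le\|q\|\le Cn^s$.

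The function $|\E e^{\ii q(G_1)}|$ is continuous in $q$ and is less than one for non-constant $q$. It tends to zero as $\|q\|\to\infty$ by van der Corput's lemma. So it is at most $1-4\theta$ for $\|q\|\ge c$ and some $\theta>0$. Choose $M$ with $\Pb(|G_1|>M)\le\theta/2$. Hoeffding's inequality for $\mathbb I(|G_j|>M)$, and for $e^{\ii q(G_j)}\mathbb I(|G_j|\le M)$ on a net of $Cn^{sK}$ polynomials, gives (a).

In (b) let $f=q\circ w$ and $r=s+1$. By compactness, $\int_0^1|f^{(r)}|^2\ge c\|q\|^2$, and $|f^{(r)}|+|f^{(r+1)}|\le C\|q\|$. Fix a small $b>0$. For large $n$ there is a multiple $u$ of $1/n$ with $b\le u^r\|q\|\le2^rb$, and then $u\le Cb^{1/r}$. The finite differences
$$
\Delta_u^rf(x_j)=u^r\big(f^{(r)}(x_j)+O(u\|q\|)\big),\qquad x_j+ru\le1,
$$
are at most $Cb<\pi$ in modulus and have mean square at least $cb^2$.

Suppose the average of $e^{\ii f(x_j)}$ has modulus greater than $1-\theta$. Then the mean square distance of the $f(x_j)$ from some constant, modulo $2\pi$, is at most $C\theta$. The same holds for the distance of the differences from $2\pi\mathbb Z$. This is impossible if $\theta$ is a small multiple of $b^2$.
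\end{proof}

Part (b) covers $w(x)=e^x$, the weights \eqref{cos}, and the nearly equal weights given by $w(x)=1+a\cos\pi x$ with any small $a\ne0$. In these cases the remainder in Theorem~\ref{main} is $O(n^{-(s-2)/2})$.

For $s=4$ the theorem gives
$$
\sup_x|\Pb(T(\ve)\le x)-F_\infty(x)|\le C\Big(\Big|\sum_j\ve_j^3\Big|+\sum_j\ve_j^4\Big).
$$
For the weights \eqref{cos} the bracket equals $3/(2n)$ when $n\ge3$. By \cite[Lemma~4.1]{KS}, for $0<u<1/2$ it is at most $Cn^{-1}\log^2(1/u)$ outside a subset of the sphere of measure $u$. Thus the Klartag--Sodin rate holds for every statistic in Theorem~\ref{main}, and the exceptional set depends neither on the statistic nor on $\mu$.

\subsection{Expansions in Banach Spaces}
Let $X$ take values in a separable Banach space of type~2, with $\E X=0$ and $\E\|X\|^s<\infty$. Let $T(\ve)=F(\sum\ve_jX_j)$, where $F$ and each of its Fr\'echet derivatives grow at most polynomially. Conditions \eqref{c1}--\eqref{c3} are clear.

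Take $\rho(x)=1+\|x\|$. On $\Omega(\zeta)$ we have $\|\sum\zeta_jX_j\|\le|J|+\|S\|$, where $S=\sum_{j\notin J}\zeta_jX_j\mathbb I(|\zeta_j|\rho_j<1)$. Here $\|\E S\|\le4\E\rho^2(X)$, and $\E\|S\|^2\le C$ by the type~2 inequality. The summands are bounded by one, so all moments of $\|S\|$ are bounded by the Hoffmann-J{\o}rgensen inequality \cite[Ch.~6]{LT}. This proves \eqref{B}.

Let $G$ be the Gaussian limit in the central limit theorem \cite[Ch.~10]{LT}. Condition \eqref{N} holds as soon as $\int(F'(G)x)^2\mu(dx)$ has all negative moments. So non-degeneracy of the gradient alone gives expansions to every order allowed by the moments.

In a Hilbert space this applies to $F(x)=\|x-a\|^2$ whenever the covariance has infinitely many positive eigenvalues $\lambda_k$. Indeed, the integral equals $4\sum\lambda_k(\sqrt{\lambda_k}G_k-a_k)^2$ with independent standard normal $G_k$. For equal weights no continuous approximation is better than $O(1/n)$ in general. If $X$ has integer coordinates, then $n\|n^{-1/2}\sum X_j\|^2$ is an integer, and the distribution function has jumps of size at least $c/n$.

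\subsection{Expansions of von Mises Statistics}
Consider
$$
T(\ve)=\sum_{r=1}^d\ \sum_{j_1,\dots,j_r}\ve_{j_1}\cdots\ve_{j_r}\,g_r(X_{j_1},\dots,X_{j_r}),
$$
with symmetric kernels such that $\int g_r(x,x_2,\dots,x_r)\mu(dx)=0$ identically. The inner sum runs over all tuples, or over the tuples of distinct indices. Assume that $|g_r|\le\rho(x_1)\cdots\rho(x_r)$ with $\E\rho^s(X)<\infty$. Alternatively, take $\rho=1$ and assume that all variables $g_r(X_{j_1},\dots,X_{j_r})$ that occur have moments of all orders.

To check \eqref{B}, expand an even power of $\rho^{-\alpha}D^\alpha T$. A summation index in $J\cup\supp\alpha$ carries factors $|\zeta_j|\rho_j<1$. Any other index that occurs at least twice carries at most $\zeta_j^2\rho_j^2$. If it occurs once, degeneracy allows us to replace $\mathbb I(|\zeta_j|\rho_j<1)$ by $-\mathbb I(|\zeta_j|\rho_j\ge1)$, which gives the same bound. Summation proves \eqref{B}. So Theorem~\ref{main} applies for every $d$ under the condition \eqref{N}.

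For $d=2$ let $q_k$ and $e_k$ be the eigenvalues and eigenfunctions of the kernel $g_2$. By the central limit theorem in $L^2(\mu)$, the limit law of $\sigma^2$ is that of $\|g_1+2\sum q_kG_ke_k\|_{L^2(\mu)}^2$. Hence \eqref{N} holds if infinitely many $q_k$ are non-zero. For these statistics \cite[Section~3.3]{GNU} expands the characteristic function, and we now obtain the expansion of the distribution function.

\subsection{Expansions of Asymptotically Linear Statistics}
Let
$$
U=\sum_j\ve_jg(X_j)+n^{-1/2}T(\ve),\qquad\E g^2(X)=1,
$$
where the linear part and $T$ satisfy \eqref{c1}--\eqref{c3} and \eqref{B}. The law and the kernels may depend on $n$, as long as the $B_p$ do not. This includes the weighted Hoeffding decomposition of a non-degenerate $U$-statistic of any degree, with kernels as above.

No further condition on $T$ is needed. Regard $n$ as a fixed parameter, adjoin independent random signs $\xi_j$ to the observations, and put $U'=U+n^{-s}\sum\ve_j\xi_j$. For $U'$ we have $\sigma^2\ge n^{-2s}$, and $\limsup_k\Pb(\sigma(\eta_k)\le1/2)\le C_pn^{-p}$ by \eqref{reg}. So \eqref{N} holds uniformly in $n$. Since $|U-U'|\le n^{1/2-s}$, the expansion of $U'$ approximates the distribution function of $U$ within $C|\ve|^s$, for all weights in Theorem~\ref{main}. In particular,
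$$
\sup_x\Pb(x\le U\le x+u)\le C(u+|\ve|^s),\qquad u>0 .
$$
For equal weights this inequality fails for $s\ge5$, even when $g(X)$ is uniformly distributed, by the example of G\"otze and van Zwet, see \cite[Example~1]{BlG}.

\begin{remark}
Theorem~\ref{main} does not cover non-smooth functionals, and these can behave differently. The reflection $u\mapsto1-u$ shows that the weighted one-sided Kolmogorov--Smirnov statistic has the same law for $\ve$ and $-\ve$. The formula in \cite[Section~3.4]{GNU}, whose first correction is a non-zero multiple of $\ve^3$, therefore cannot hold for weights of arbitrary sign.
\end{remark}

\end{document}
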